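\documentclass{article}
\usepackage[total={6.1in, 8.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Known Theorem}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Smoothed Computational Complexity of Evolutionary Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a game has an evolutionarily stable strategy is
$\Sigma_2^P$-complete, so in the worst case evolutionary stability appears much
harder than Nash equilibrium. We show that noise removes most of this hardness,
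even for the more general notion of dynamic stability. Take any symmetric game
with $n$ strategies and payoffs in $[-1,1]$, and add independent Gaussian noise of
standard deviation $\sigma$ to the payoffs. With high probability, every Lyapunov
stable state of the replicator dynamics uses only $(\sigma^{-1}\log n)^{O(1)}$
strategies. Hence, for constant $\sigma$, all stable states can be listed in
quasi-polynomial time, whereas two-player Nash equilibrium is known to stay
PPAD-hard under constant noise. For Lotka--Volterra systems, the result is a form
of May's bound on stable diversity that holds for every interaction structure and
for all subcommunities at once.
\end{abstract}

\section{Introduction}

Computing a Nash equilibrium of a two-player game is PPAD-complete
\citep{DGP09,CDT09}. A natural response is that the hard games are delicate, and
that payoffs met in practice are never tuned so finely. Smoothed analysis
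\citep{ST04} tests this response: an adversary chooses the game, and then every
payoff is perturbed at random. For Nash equilibrium the response fails. The
problem remains PPAD-hard, under randomized reductions, even when the noise has
constant magnitude \citep{BBHR20}. (Section~\ref{se:background} reviews the model.)

Evolutionary game theory asks for more than equilibrium. It asks for a state that
a population can maintain. Consider a symmetric two-player game in which $A_{ij}$
is the payoff of pure strategy $i$ against pure strategy $j$. A mixed strategy, or
\emph{state}, is a probability vector $x\in\R^n$. Its \emph{support} is the set of
$i$ with $x_i>0$. There is a static notion of stability and a dynamic one.

\begin{defin}[\citealp{MP73}]
A state $x$ is an \emph{evolutionarily stable strategy (ESS)} if, for every state
$x'\ne x$, either $x\cdot Ax>x'\cdot Ax$, or $x\cdot Ax=x'\cdot Ax$ and
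$x\cdot Ax'>x'\cdot Ax'$.
\end{defin}

\begin{defin}[\citealp{TJ78}]
The \emph{replicator dynamics} is $\dot x_i=x_i\bigl((Ax)_i-x\cdot Ax\bigr)$. A
rest point is a \emph{stable state} if it is Lyapunov stable, that is, if
trajectories that start sufficiently near it stay near it.
\end{defin}

\noindent Every ESS, and indeed every neutrally stable strategy, is a stable
state. Every stable state is a symmetric Nash equilibrium. The converses fail
\citep{Weibull95,HS98}.

\medskip\noindent{\bf Example.} Let $A=-I$, so that each strategy competes only
with itself. The uniform state is an ESS that uses all $n$ strategies. Now add
independent noise of standard deviation $\sigma$ to each payoff. The noise matrix
has eigenvalues of size about $\sigma\sqrt n$, so it overwhelms the diagonal once
$n$ is much larger than $\sigma^{-2}$. This is the argument of \citet{May72} that
large complex systems are unstable.

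\medskip
The example does not tell us what an adversary can achieve, because there are
three ways around May's argument. First, the unperturbed matrix can have
stabilizing structure, such as predator--prey pairs \citep{AT12}. Second, the
linearization involves $\diag(x)A$ rather than $A$. Very unequal abundances can
make this product stable when $A$ is not \citep{FF58}, and $x$ itself depends on
the noise. Third, the population can settle on any of $2^n$ supports, and a single
lucky one suffices.

The worst-case complexity of deciding whether an ESS exists was studied by
\citet{EL08} and \citet{Nisan06}, and \citet{Conitzer19} proved that the problem
is $\Sigma_2^P$-complete. Hardness results for dynamic stability were given by
\citet{Avr15} and \citet{MPPY16}. Conitzer left open whether the games that arise
in practice are easier. The evidence has pointed both ways. \citet{MS17} showed
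that coNP-hardness survives when the few distinct payoff values in a reduction are
moved within intervals, and they suggested that hardness may survive smoothing. On
the other hand, ESSs of completely random games tend to have small supports
\citep{Kingman88,Haigh89,HRW08,KS10}. Stable equilibria have also been counted in
random dynamical models \citep{BFK21,RRBBT23}. These last two lines of work rely
on the symmetries of a random ensemble and do not allow an adversarial game.

In this paper we prove that the three ways around May's argument, even in
combination, gain only polylogarithmically many strategies when $\sigma$ is
constant. For every game with payoffs in $[-1,1]$, after Gaussian perturbation,
with high probability every stable state has support of size at most
\[
(\sigma^{-1}\log n)^{O(1)} .
\]
So all stable states, and all ESSs, can be found in quasi-polynomial time whenever
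$\sigma\ge 1/\mathrm{polylog}(n)$. We discuss the significance of this in
Section~\ref{se:significance}.

The proof is organized as follows. In Section~\ref{se:prescribed},
Lemma~\ref{le:main} treats a restricted question, in which the support and the
abundances are fixed before the noise is drawn and the abundances are not too
concentrated. It shows that stability is then so unlikely that one can afford a
union bound over all supports. Most of the work is there. In
Section~\ref{se:general}, Lemma~\ref{le:spread} shows that an equilibrium with
large support cannot have concentrated abundances. The two lemmas give
Theorem~\ref{th:lv} for Lotka--Volterra systems, and then the main result for
games, Theorem~\ref{th:main}.

One may ask how much noise is really needed. Appendix~\ref{se:ess} records that
for ESSs alone an elementary argument gives the running time
$n^{O(\sigma^{-2}+\log n)}$. Appendix~\ref{se:hard} shows that for
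$\sigma=n^{-\gamma}$, $0<\gamma<1/2$, both existence problems remain NP-hard, and
that the power $\sigma^{-2}$ cannot be lowered under the randomized exponential
time hypothesis.

\section{Brief Background on Smoothed Analysis and Stability}
\label{se:background}

A \emph{$\sigma$-perturbed} matrix is a matrix $A=A^0+\sigma G$, where
$0<\sigma\le1$, the entries of $A^0$ are arbitrary numbers in $[-1,1]$, and the
entries of $G$ are independent standard Gaussians. An algorithm is given $\sigma$
and may read the binary digits of the entries of $A$. It must succeed with high
probability over $G$, for every $A^0$.

Throughout, $n$ is larger than an absolute constant and logarithms are natural. We
write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the
Frobenius norm. If $G$ has at most $n(n+1)$ entries, then with probability at
least $1-4n^{-6}$,
\begin{equation}\label{eq:bounded}
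|G_{ij}|\le4\sqrt{\log n}\quad\text{and hence}\quad |A_{ij}|\le5\sqrt{\log n}
\qquad\text{for all } i,j .
\end{equation}

Call a matrix \emph{semistable} if none of its eigenvalues has positive real part.
Call an equilibrium semistable if its linearization is. Lyapunov stable equilibria
are semistable, and this is the only consequence of stability that our support
bounds use.

A \emph{Lotka--Volterra system} with $n$ species is
\begin{equation}\label{eq:lv}
\dot y_i=y_i\Bigl(a_{i0}+\sum_{j=1}^n a_{ij}y_j\Bigr),\qquad y_i\ge0,\quad i=1,\dots,n .
\end{equation}
At an equilibrium with support $S$, the linearization is block triangular. Its
eigenvalues are those of $\diag(y_S)\,a_{SS}$, together with the growth rates
$a_{i0}+\sum_ja_{ij}y_j$ of the species $i\notin S$. We call the equilibrium
\emph{saturated} if all of these growth rates are at most $0$. Semistable
equilibria are saturated.

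Games reduce to such systems \citep{HS98}. Choose a reference strategy, call it
$0$, and put $y_i=x_i/x_0$. Where $x_0>0$, the replicator dynamics becomes
\eqref{eq:lv}, with its speed multiplied by $x_0$ and with
\begin{equation}\label{eq:reduce}
a_{ij}=A_{ij}-A_{0j}.
\end{equation}
This change of coordinates and of speed preserves semistability.

\section{Significance of the Result}
\label{se:significance}

\citet{Conitzer19} pointed out that it is awkward for a concept meant to describe
the outcome of a simple process to be less tractable than Nash equilibrium. Our
result shows that under noise the comparison goes the other way. Two-player Nash
equilibrium (in games that need not be symmetric) stays PPAD-hard, while the
\emph{entire} set of stable states can be listed in quasi-polynomial time. The
price is that the list may be empty. In that case almost no trajectory converges.

The two results can be compared under the same noise. \citet{BBHR20} prove
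hardness for every efficiently samplable noise distribution on $[-\epsilon,
\epsilon]$, where $\epsilon>0$ is an absolute constant. One such distribution is
that of $c\sum_{k\ge1}k^{-2}g_k$, where $c$ is small and the $g_k$ are independent
standard Gaussians conditioned on $|g_k|\le\sqrt k$. For $k=\lceil10\log n\rceil$,
dropping the conditioning on $g_k$ in all $n^2$ entries changes the law by at most
$2n^{-3}$ in total variation. Absorbing the other terms into $A^0$ and rescaling
gives a $\sigma$-perturbed game with $\sigma=\Theta(1/\log^2n)$. So our algorithm
is quasi-polynomial for this fixed bounded noise as well.

The support bound also has a meaning apart from computation. Much of the work
following \citet{May72} looks for structures that let many species coexist stably.
Theorem~\ref{th:lv} says that no structure with bounded interactions can do so
robustly. Independent errors that are a fixed fraction of the largest interaction
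limit stable coexistence to a polylogarithmic number of species, however the
community is selected from the pool.

There are limits to what we prove. The result concerns rest points, and says
nothing about coexistence on cycles or other attractors. The exponent in our bound
is very large, and we have not tried to optimize it, so the bound is purely
asymptotic. We also do not know whether constant noise allows polynomial time.

\section{Instability with Prescribed Abundances}
\label{se:prescribed}

In this section the abundances form a fixed diagonal matrix. We need to allow many
of them to be arbitrarily small.

\begin{defin}
A matrix $D=\diag(d_1,\dots,d_m)$ with positive diagonal is \emph{$\ell$-balanced}
if $\sum_id_i^2\le\ell m$ and at least $m/\ell$ of the $d_i$ are at least $1/4$.
\end{defin}

\begin{lemma}\label{le:main}
There is an absolute constant $\ell_0$ with the following property. Let
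$\ell\ge\ell_0$ and $m\ge\ell^{200}$ be integers, and let $1/\ell\le\sigma^2\le1$.
Let $D$ be $\ell$-balanced, let $M$ be any real $m\times m$ matrix, and let
$H=M+\sigma G$. Then
\[
\Pr\bigl[\,|H_{ij}|\le\ell\text{ for all }i,j,\text{ and }DH\text{ is semistable}\,\bigr]\le e^{-\ell m}.
\]
\end{lemma}

The idea is that the trace of $DH$ has order $m$, up to powers of $\ell$, while
its eigenvalues should have order $\sqrt m$. If none of them is to the right of the
imaginary axis, then most of them must be very close to it. But eigenvalues of a
noisy matrix repel one another, so it is very unlikely that they crowd along a
line. We first show that there are many large eigenvalues, and then quantify the
repulsion.

We use two tools. The first is a small-ball estimate for real noise and complex
coefficients.

\begin{lemma}\label{le:ball}
Let $N\in\C^{m\times c}$ satisfy $\|Nu\|\ge\mu\|u\|$ for all $u\in\C^c$, where
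$\mu>0$. Let $g\in\R^m$ be standard Gaussian. Then for all $v\in\C^c$ and $s>0$,
\[
\Pr\bigl[\|N^Tg+v\|\le s\bigr]\le\Bigl(\frac{3s}{\mu\sqrt c}\Bigr)^c .
\]
\end{lemma}
\begin{proof}
The real-linear map $g\mapsto N^Tg$ has Gram matrix
$\frac12(NN^*+\overline{NN^*})\succeq\frac12NN^*$. So it has $c$ singular values
that are at least $\mu/\sqrt2$. The projection of $N^Tg$ onto the corresponding
$c$ real directions has density at most $(\pi\mu^2)^{-c/2}$. A ball of radius $s$
in $\R^c$ has volume at most $(2\pi es^2/c)^{c/2}$.
\end{proof}

The second tool is the Jacobian of the real Schur decomposition. A \emph{flag} $F$
is a chain of subspaces $0=W_0\subset W_1\subset\dots\subset W_p=\R^m$. Its
\emph{type} is the sequence of dimensions of $V_a=W_a\cap W_{a-1}^\perp$. Let
$\mathcal T_F$ be the vector space of real matrices $J$ with $JW_a\subseteq W_a$
for all $a$. Write $\Pi_V$ for the orthogonal projection onto $V$. For
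$J\in\mathcal T_F$, the \emph{blocks} $J_a=\Pi_{V_a}J|_{V_a}$ partition the
eigenvalues of $J$. Let $\Delta_F(J)$ be the product of $|\lambda-\mu|$ over all
unordered pairs of eigenvalues that lie in different blocks.

\begin{known}[see \citealp{Edelman97}]\label{kn:schur}
For each type there is a measure $dF$ on the flags of that type such that, for
every measurable $f\ge0$,
\[
\int_{\R^{m\times m}}\ \sum_{F:\,J\in\mathcal T_F}f(F,J)\,dJ
=\int\!\!\int_{\mathcal T_F}f(F,J)\,\Delta_F(J)\,dJ\,dF ,
\]
where both measures $dJ$ are Lebesgue measures.
\end{known}

\noindent This is the area formula for the map $(F,J)\mapsto J$. An infinitesimal
rotation of the flag changes the part of $J$ below the diagonal blocks by a
block-triangular linear map. The diagonal blocks of that map are
$X\mapsto XJ_a-J_bX$ for $a<b$, and their determinants multiply to
$\pm\Delta_F(J)$.

\begin{proof}[Proof of Lemma~\ref{le:main}]
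All numerical inequalities below hold once $\ell\ge\ell_0$ and $m\ge\ell^{200}$.
Write $J=DH$, and say that $H$ is \emph{bounded} if all $|H_{ij}|\le\ell$. In that
case
\begin{equation}\label{eq:norms}
\|H\|_F^2\le\ell^2m^2,\qquad\|J\|_F^2\le\ell^3m^2,\qquad|\tr J|\le\ell^2m .
\end{equation}
Call an eigenvalue \emph{large} if its modulus exceeds $\sqrt m/\ell^3$. We show
that each of the following events has probability at most $e^{-2\ell m}$, which
proves the lemma.
\begin{itemize}
\item[(A)] $H$ is bounded, and $J$ has fewer than $m/\ell^2$ large eigenvalues.
\item[(B)] $H$ is bounded, and $J$ is semistable with at least $m/\ell^2$ large
eigenvalues.
\end{itemize}

\medskip\noindent{\bf Event (A) makes many determinants small.}
Set
\[
r=\lceil m/\ell\rceil,\qquad\rho=\sqrt m/\ell^2,\qquad j=4\ell^2,\qquad L=\ell^5 .
\]
Fix a set $R$ of $r$ indices with $d_i\ge1/4$. Let $T$ be its complement, and let
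$J_T=D_{TT}H_{TT}$. If $H$ is bounded, Schur's inequality
$\sum|\lambda|^2\le\|J\|_F^2$ and \eqref{eq:norms} give
\begin{equation}\label{eq:sum}
\sum_\lambda|\lambda|/\rho\le\ell^{7/2}m
\end{equation}
for the eigenvalues of $J$. The same holds for those of $J_T$.

On event (A), for every $z\in\C$ with $|z|=\rho$,
\begin{equation}\label{eq:upper}
\log|\det(I-J/z)|\le\sum_\lambda\log(1+|\lambda|/\rho)\le2r .
\end{equation}
Indeed, the eigenvalues that are not large contribute at most $m/\ell$. For the
large ones use $\log(1+u)\le\log(1+\ell^5)+u/\ell^5$ and \eqref{eq:sum}. They
contribute at most $(m/\ell^2)\log(1+\ell^5)+m/\ell^{3/2}\le r$.

Condition on $H_{TT}$, whose entries we may assume are bounded by $\ell$. On the
circle $|z|=\rho$, the function $\log|\det(I-J_T/z)|$ has nonnegative mean by
Jensen's formula, and it is at most $\ell^{7/2}m$ by \eqref{eq:sum}. So it is at
least $-r$ on a fraction at least $r/(r+\ell^{7/2}m)\ge\ell^{-5}$ of the circle.
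That set has length at least $\sqrt m/\ell^7$. We can therefore fix $2jL$ points
in it, at mutual distances at least $1$. Call them \emph{test points}. They depend
only on $H_{TT}$.

For a test point $z$, put $Z(z)=zD^{-1}-H$. The block $Z_{TT}$ is invertible, and
we let
\[
Y(z)=Z_{RR}-Z_{RT}Z_{TT}^{-1}Z_{TR}.
\]
Then $\det(I-J/z)=\det(I-J_T/z)\,z^{-r}\det D_{RR}\,\det Y(z)$. By
\eqref{eq:upper}, on event (A) every test point satisfies
\begin{equation}\label{eq:smalldet}
|\det Y(z)|\le(4e^3\rho)^r\le(81\sqrt m/\ell^2)^r .
\end{equation}

\medskip\noindent{\bf A small determinant gives an approximate eigenvector.}
Fix a test point. Given the entries of $H$ outside $R\times R$, the matrix $Y(z)$
is a fixed complex matrix minus $\sigma G_{RR}$. In particular it is almost surely
invertible. Number its rows $1,\dots,r$, and let $\delta_i$ be the distance from
row $i$ to the complex span of the earlier rows. Then
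$|\det Y(z)|=\prod_i\delta_i$.

Put $c_i=r-i+1$ and $U_i=3\delta_i/(\sigma\sqrt{c_i})$. By Lemma~\ref{le:ball},
given the earlier rows we have $\Pr[U_i\le u]\le u^{c_i}$. So the conditional
expectation of $U_i^{-j}$ is at most $c_i/(c_i-j)\le2$ whenever $i\le r-2j$. By
Markov's inequality,
\[
\Pr\Bigl[\prod_{i\le r-2j}U_i\le e^{-r}\Bigr]\le2^re^{-jr}\le e^{-3\ell m}.
\]
Outside this exceptional event, since $r!\ge(r/e)^r$ and $(2j)!\le e^r$,
\[
\prod_{i\le r-2j}\delta_i\ \ge\ e^{-r}\Bigl(\frac\sigma3\Bigr)^r\sqrt{\frac{r!}{(2j)!}}
\ \ge\ \Bigl(\frac{\sigma\sqrt r}{3e^2}\Bigr)^r\ \ge\ \Bigl(\frac{\sqrt m}{23\ell}\Bigr)^r .
\]
If \eqref{eq:smalldet} also holds, the last $2j$ distances have product at most
$e^{-r}$. So one of the last $2j$ rows, say row $i$, has $\delta_i\le\tau$, where
\[
\tau=e^{-r/(2j)}\le e^{-m/(8\ell^3)}\le m^{-6L}.
\]
The distance from that row to the span of all other rows is then at most $\tau$.
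Hence column $i$ of $Y(z)^{-1}$ has norm at least $1/\tau$. Since $Y^{-1}$ is the
$R\times R$ block of $Z^{-1}$, we get
\begin{equation}\label{eq:column}
\|Z(z)^{-1}\mathbf e_i\|\ge1/\tau ,
\end{equation}
where $\mathbf e_i$ is the $i$th coordinate vector. There are $2jL$ test points and
only $2j$ possible rows. So on event (A), outside the exceptional events, a single
$i\in R$ satisfies \eqref{eq:column} at $L$ test points.

\medskip\noindent{\bf Many approximate eigenvectors are unlikely.}
Fix $i\in R$ and test points $z_1,\dots,z_L$. We bound the probability that $H$ is
bounded and \eqref{eq:column} holds at all of these points. Condition on all rows
of $H$ except row $i$. For each $s$, choose a unit vector $v_s\in\C^m$ that is
annihilated by those $m-1$ rows of $Z(z_s)$. Then
$Z(z_s)v_s=\epsilon_s\mathbf e_i$ for a scalar $\epsilon_s$. On the event in
question $|\epsilon_s|\le\tau$, and so $\|(J-z_s)v_s\|\le d_i\tau\le m\tau$.

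Let $N$ have columns $v_1,\dots,v_L$. We claim that on this event
\begin{equation}\label{eq:indep}
\|Nu\|\ge m^{-2L}\|u\|\qquad\text{for all }u\in\C^L .
\end{equation}
Let $\|u\|=1$, pick $s$ with $|u_s|\ge L^{-1/2}$, and put
$q(w)=\prod_{t\ne s}(w-z_t)$. All the quantities $\|J-z_t\|$ and $|z_t-z_{t'}|$ are
at most $m^2$. Telescoping therefore gives
$\|q(J)v_t-q(z_t)v_t\|\le m^{2L}\tau$ for every $t$. Also $q(z_t)=0$ for $t\ne s$,
and $|q(z_s)|\ge1$. Hence
\[
m^{2(L-1)}\|Nu\|\ \ge\ \|q(J)Nu\|\ \ge\ L^{-1/2}-\sqrt L\,m^{2L}\tau\ \ge\ m^{-2},
\]
which proves the claim.

Whether \eqref{eq:indep} holds is determined by the rows on which we conditioned.
If it fails, the event has conditional probability zero. If it holds, note that
$(\epsilon_1,\dots,\epsilon_L)$ is a fixed vector minus $\sigma N^Tg$, where $g$ is
row $i$ of $G$. By Lemma~\ref{le:ball}, the probability that all
$|\epsilon_s|\le\tau$ is at most
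\[
(3\tau m^{2L}/\sigma)^L\le\tau^{L/2}\le e^{-\ell^2m/16}.
\]
Summing over the exceptional events and over the choices of $i$ and of the points,
\[
\Pr[\text{(A)}]\le2jL\,e^{-3\ell m}+2j\,2^{2jL}e^{-\ell^2m/16}\le e^{-2\ell m}.
\]

\medskip\noindent{\bf Moving the eigenvalues of one block.}
We turn to (B). Let $F$ be a flag and $J\in\mathcal T_F$. Let $V'_a$ be the
orthogonal complement of $D^{-1}W_{a-1}$ in $D^{-1}W_a$, and define
\[
\alpha_a=\Pi_{V'_a}H\,\Pi_{V_a},\qquad\beta_a=\Pi_{V'_a}D^{-1}\Pi_{V_a}.
\]
Since $H=D^{-1}J$, we have $\alpha_a=\beta_aJ_a$ on $V_a$. The spaces $V_a$ and the
spaces $V'_a$ each form an orthogonal decomposition of $\R^m$, so
\begin{equation}\label{eq:blocks}
\sum_a\|\alpha_a\|_F^2\le\|H\|_F^2,\qquad\sum_a\|J_a\|_F^2\le\|J\|_F^2 .
\end{equation}
For $v\in V_a$ we have $D\beta_av\in v+W_{a-1}$. Thus adding $t\beta_a$ to $H$
keeps $J$ in $\mathcal T_F$, adds $t$ to the eigenvalues of block $a$, and leaves
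all other eigenvalues unchanged. Crucially, $\beta_a$ depends only on $F$ and $D$.

\medskip\noindent{\bf Event (B) gives a cluster that is cheap to move.}
Suppose (B) holds. Almost surely the eigenvalues of $J$ are distinct. Take a real
Schur flag $F$, so that each block has one real eigenvalue or one nonreal conjugate
pair. Semistability and \eqref{eq:norms} give
\begin{equation}\label{eq:real}
\sum_\lambda|\re\lambda|=|\tr J|\le\ell^2m .
\end{equation}
Call block $a$ \emph{good} if its eigenvalues $\lambda$ are large and
\[
\|\alpha_a\|_F^2\le\ell^5m,\qquad\|J_a\|_F^2\le\ell^6m,\qquad|\re\lambda|\le\ell^5 .
\]
At least $m/(2\ell^2)$ blocks have large eigenvalues. By \eqref{eq:norms},
\eqref{eq:blocks} and \eqref{eq:real}, each of the three inequalities fails for at
most $m/\ell^3$ blocks. So at least $m/\ell^3$ blocks are good. A good block has
$|\lambda|>|\re\lambda|$, so it is $2\times2$. Hence
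$\|J_a^{-1}\|_F=\|J_a\|_F/|\lambda|^2\le\ell^9/\sqrt m$, and
\[
\|\beta_a\|_F=\|\alpha_aJ_a^{-1}\|_F\le\ell^{12}.
\]

Set $t_0=\sqrt m/\ell^{33}$ and $h=\lfloor m/\ell^{40}\rfloor$. Each good block has
an eigenvalue with $0<\im\lambda\le\ell^3\sqrt m$. Cover this range of imaginary
parts by at most $5\ell^{36}$ intervals of length $t_0/4$. One interval receives at
least $2h$ of these eigenvalues. They are within distance
$t_0/4+2\ell^5\le t_0/2$ of one another. Let $\mathcal I$ consist of $h$ of their
blocks, and put
\[
X=\sum_{a\in\mathcal I}\beta_a,\qquad K=DX\in\mathcal T_F,\qquad\text{so that}\quad\|X\|_F^2\le h\ell^{24}.
\]

\medskip\noindent{\bf Splitting the cluster increases the density.}
Let $p(J)\propto\exp(-\|D^{-1}J-M\|_F^2/2\sigma^2)$ be the density of $J$. For
$t\in[t_0,2t_0]$,
\begin{equation}\label{eq:cost}
\log\frac{p(J+tK)\,p(J-tK)}{p(J)^2}=-\frac{t^2\|X\|_F^2}{\sigma^2}\ge-4t_0^2h\ell^{25}\ge-\frac{8h^2}{\ell}.
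\end{equation}
On the other hand,
\begin{equation}\label{eq:gain}
\log\frac{\Delta_F(J+tK)\,\Delta_F(J-tK)}{\Delta_F(J)^2}
=\sum_{\lambda,\mu}\log\Bigl|1-\frac{t^2}{(\lambda-\mu)^2}\Bigr| ,
\end{equation}
where $\lambda$ runs over the $2h$ eigenvalues of the blocks in $\mathcal I$ and
$\mu$ over all the other eigenvalues. We average over $t\in[t_0,2t_0]$, and sort
the terms according to $w=\lambda-\mu$.
\begin{itemize}
\item If $|w|\le t_0/2$, the term is at least $\log3$. There are at least $h^2$
such terms.
\item If $|w|>t_0/2$ and $|\re w|\le|\im w|$, then $\re(w^{-2})\le0$ and the term
is nonnegative.
\item Otherwise $|\re w|>t_0/(2\sqrt2)$, and so $|\re\mu|\ge t_0/4$. By
\eqref{eq:real} there are at most $2h\cdot4\ell^2m/t_0=8h\ell^{35}\sqrt m$ such
terms. Each has average at least $-7$. Indeed, for $|w|\ge4t_0$ the term is at
least $\log(3/4)$. For $|w|<4t_0$ it is at least
$\log\bigl(|t-\re w|\,|t+\re w|/16t_0^2\bigr)$, and for every real $u$ the average
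of $\log(|t-u|/t_0)$ is at least $-1-\log2$.
\end{itemize}
The terms of the third kind cost at most $56h\ell^{35}\sqrt m\le h^2/100$. So the
sum of \eqref{eq:cost} and \eqref{eq:gain} has average at least $h^2$. Write
$\psi_F=\Delta_F\,p$. Jensen's inequality and the arithmetic--geometric mean
inequality give
\begin{equation}\label{eq:transport}
\psi_F(J)\le e^{-h^2/2}\,\frac1{t_0}\int_{t_0}^{2t_0}\frac{\psi_F(J+tK)+\psi_F(J-tK)}2\,dt .
\end{equation}

\medskip\noindent{\bf Conclusion.}
Fix the type of the flag and the set $\mathcal I$. There are at most $4^m$ choices,
and $K$ is now a function of $F$ alone. Let $\mathcal E$ be the set of pairs
$(F,J)$ with $J\in\mathcal T_F$ that satisfy \eqref{eq:transport}. By Known
Theorem~\ref{kn:schur} and the translation invariance of Lebesgue measure on
$\mathcal T_F$,
\[
\Pr[(F,J)\in\mathcal E\text{ for some }F]\ \le\iint_{\mathcal E}\psi_F(J)\,dJ\,dF
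\ \le\ e^{-h^2/2}\iint\psi_F(J)\,dJ\,dF .
\]
By the same theorem, the last integral is the expected number of flags of this type
that $J$ preserves. A matrix with distinct eigenvalues preserves at most $m!$ of
them. Since $h^2\ge m^{8/5}/4$,
\[
\Pr[\text{(B)}]\le4^m\,m!\,e^{-h^2/2}\le e^{-2\ell m}.\qedhere
\]
\end{proof}

\section{Instability without Prescribed Abundances}
\label{se:general}

We now let the support and the abundances depend on the noise. For a point $y$ of
the system \eqref{eq:lv}, write
\[
x(y)=\frac{(1,y_1,\dots,y_n)}{1+\sum_iy_i},
\]
a probability vector indexed by $0,\dots,n$. Put $C_1=600^2$ and
\[
\ell=\lceil160\,C_1\,\sigma^{-2}\log^4n\rceil .
\]
The next lemma does not use stability. It combines the sampling method of
\citet{Althofer94} and \citet{LMM03} with the principle that near-ties are rare
under noise \citep{BV06}. A related passage from large supports to small Euclidean
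norms appears in \citet{BBHR20}.

\begin{lemma}\label{le:spread}
Let $a$ be a $\sigma$-perturbed $n\times(n+1)$ matrix. With probability at least
$1-8n^{-6}$, the bound \eqref{eq:bounded} holds for $a$, and every saturated
equilibrium $y$ of \eqref{eq:lv} with $m$ species present satisfies
$m\|x(y)\|^2\le\ell/4$.
\end{lemma}
\begin{proof}
For $K\ge1$ put $\eta_K=15\log n/\sqrt K$. Call a probability vector $x'$ a
\emph{$K$-sample} if its entries are multiples of $1/K$ and
\[
K\|x'\|^2\ge\tfrac14C_1\sigma^{-2}\log^3n .
\]
Fix a $K$-sample $x'$. The variables $Y_i=(ax')_i$ are independent Gaussians with
standard deviation $s=\sigma\|x'\|$. The interval $[-\eta_K,\eta_K]$ has length
$ws$, where $w\le1/(10\sqrt{\log n})$. Let
\[
p_i=\Pr[\,|Y_i|\le\eta_K],\qquad q_i=\Pr[Y_i>\eta_K].
\]
If $\eta_K-\E Y_i\ge3s\sqrt{\log n}$, then $p_i\le n^{-2}$. Otherwise, shifting the
interval up by its own length multiplies the density at each point by at least
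$\exp(-3w\sqrt{\log n}-w^2/2)\ge1/2$, so $q_i\ge p_i/2$. Let $\nu$ be the number of
$i$ with $|Y_i|\le\eta_K$. In both cases $1-q_i+p_i/2\le1+n^{-2}$, and hence
\[
\E\bigl[(3/2)^\nu\,\one\{\max_iY_i\le\eta_K\}\bigr]=\prod_i(1-q_i+p_i/2)\le2 .
\]
So the probability that $\max_iY_i\le\eta_K$ and $\nu\ge20K\log n$ is at most
$2n^{-8K}$. There are at most $(n+1)^K$ $K$-samples. With probability at least
$1-4n^{-6}$, this event therefore occurs for no $K$ and no $K$-sample. Assume this,
and assume \eqref{eq:bounded}.

Let $y$ be a saturated equilibrium and $x=x(y)$. Then $(ax)_i\le0$ for all $i$,
with equality for the $m$ species present. Take
$K=\lceil C_1\sigma^{-2}\log^3n/\|x\|^2\rceil$, and let $x'$ be the empirical
distribution of $K$ independent draws from $x$. By Hoeffding's inequality, each
coordinate of $a(x'-x)$ exceeds $\eta_K$ in absolute value with probability at most
$2n^{-4.5}$. Also $\E\|x'-x\|^2\le1/K$, so $\|x'\|\ge\|x\|/2$ with probability at
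least $3/4$. Hence there is a $K$-sample $x'$ with
$\|a(x'-x)\|_\infty\le\eta_K$. For this $x'$ we have $\max_iY_i\le\eta_K$ and
$\nu\ge m$. It follows that $m<20K\log n\le\ell/(4\|x\|^2)$.
\end{proof}

\begin{theorem}\label{th:lv}
Let $a$ be a $\sigma$-perturbed $n\times(n+1)$ matrix. With probability at least
$1-n^{-3}$, every semistable equilibrium $y\in[0,n]^n$ of the Lotka--Volterra
system \eqref{eq:lv} has fewer than $\ell^{200}=(\sigma^{-1}\log n)^{O(1)}$ species
present.
\end{theorem}
\begin{proof}
Assume the conclusion of Lemma~\ref{le:spread}. Let $y$ be a semistable equilibrium
whose support $S$ has size $m\ge\ell^{200}$. Put $x=x(y)$ and
$D(y)=\diag(mx_i:i\in S)$.

We check that $D(y)$ is $\ell$-balanced. Since $\|x\|^2\le\ell/(4m)$, the squares
of its entries sum to at most $\ell m$, and $x_0\le1/4$. The species with
$mx_i<1/4$ have total weight at most $1/4$, so the other species have total weight
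at least $1/2$. By the Cauchy--Schwarz inequality, there are at least
$1/(4\|x\|^2)\ge m/\ell$ of them.

Let $H=a_{SS}$. Its entries are bounded by $\ell$. The matrix $D(y)H$ is a positive
multiple of $\diag(y_S)H$, so it is semistable. Let $\mathcal B$ be the set of
pairs $(H,y)$, with $y\in(0,n]^S$, such that $D(y)$ is $\ell$-balanced, the entries
of $H$ are bounded by $\ell$, and $D(y)H$ is semistable. It remains to show that,
with high probability, no $S$ has its equilibrium in $\mathcal B$.

Fix $S$. The equilibrium is $y=-H^{-1}b$, where $b=(a_{i0})_{i\in S}$. The vector
$b$ is independent of $H$ and has density at most $\sigma^{-m}$. So, given $H$, the
density of $y$ is at most $\sigma^{-m}|\det H|$. On $\mathcal B$, Hadamard's
inequality gives $|\det H|\le(\ell\sqrt m)^m$. By Fubini's theorem and
Lemma~\ref{le:main}, applied for each fixed $y$,
\[
\Pr[(H,-H^{-1}b)\in\mathcal B]\le\Bigl(\frac{\ell\sqrt m}\sigma\Bigr)^m
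\int_{(0,n]^S}\Pr[(H,y)\in\mathcal B]\,dy\le n^{2m}e^{-\ell m}.
\]
Here we used $\ell\sqrt m/\sigma\le m\le n$. There are at most $n^m$ sets $S$ of
size $m$. The total failure probability is therefore at most
$8n^{-6}+\sum_{m\ge1}(n^3e^{-\ell})^m\le n^{-3}$.
\end{proof}

For games, the restriction on $y$ disappears, because we may use the most common
strategy as the reference. We now obtain the main result. A state is listed by
giving its support, from which it is recovered by solving a linear system.

\begin{theorem}\label{th:main}
There are an absolute constant $C$ and an algorithm such that the following hold
with probability at least $1-1/n$, for every $\sigma$-perturbed $n\times n$ game.
\begin{enumerate}
\item Every stable state has support of size at most $k_0=(\sigma^{-1}\log n)^C$.
\item The algorithm runs in time $n^{O(k_0)}$, lists exactly the stable states, and
identifies the ESSs among them.
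\item Every stable state is asymptotically stable. For almost every initial state,
if the replicator trajectory converges, then its limit is on the list.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf The support bound.} Fix a reference strategy $0$ and condition on its row of
$A$. Suppose that row satisfies \eqref{eq:bounded}. After division by
$6\sqrt{\log n}$, the matrix \eqref{eq:reduce} is a $\sigma'$-perturbed matrix for
$n-1$ species, with $\sigma'=\sigma/(6\sqrt{\log n})$. A stable state in which
strategy $0$ has the largest weight gives a semistable equilibrium with all
$y_i\le1$. Theorem~\ref{th:lv} bounds its support. A union bound over the $n$
reference strategies proves the first claim, with failure probability $O(n^{-2})$.

\medskip\noindent{\bf Testing one support.} For a nonempty set $S$ with a chosen
element $0$, consider the following quantities.
\begin{itemize}
\item The determinant of the linear system $A_{SS}x_S=v\one$, $\sum_{i\in S}x_i=1$,
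and the coordinates $x_i$, $i\in S$, of its solution.
\item The differences $(Ax)_j-v$ for $j\notin S$, where $x$ is zero outside $S$.
\item The Hurwitz determinants of the characteristic polynomial of
$\diag(x_i)H$. Here $H_{ij}=A_{ij}-A_{0j}$, and $i,j$ range over
$S\setminus\{0\}$.
\item The leading principal minors of the quadratic form $-z\cdot Az$, restricted
to the vectors $z$ supported on $S$ with $\sum_iz_i=0$, in the basis
$\mathbf e_i-\mathbf e_0$.
\end{itemize}
After clearing denominators by positive factors, each is an integer polynomial in
the entries of $A$, of degree at most $3n^3$. None is identically zero, since none
vanishes at $A=-I$. So almost surely they are all nonzero.

In that case each $S$ supports at most one rest point, and it supports one exactly
when all $x_i>0$. The eigenvalues at this rest point are the differences
$(Ax)_j-v$ and the eigenvalues of $\diag(x_i)H$. By the Routh--Hurwitz theorem
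\citep{Gantmacher59}, none is on the imaginary axis. The rest point is stable, and
then asymptotically stable, exactly when the differences are negative and the
Hurwitz determinants are positive. When the differences are negative, the best
responses to $x$ are the states $x+z$ supported in $S$, and for these
\begin{equation}\label{eq:nd}
x\cdot A(x+z)-(x+z)\cdot A(x+z)=-z\cdot Az .
\end{equation}
So $x$ is an ESS exactly when the differences are negative and the minors are
positive. The algorithm applies these tests to every $S$ of size at most $k_0$.

There are finitely many rest points, all hyperbolic, and the stable manifold of an
unstable one has measure zero. This proves the third claim.

\medskip\noindent{\bf Precision.} Let $P$ be a nonzero integer polynomial of degree
$d$ in independent variables with densities at most $1/\sigma$. For
$0<\epsilon<1$,
\[
\Pr[\,|P|<\epsilon^d\,]\le2d\epsilon/\sigma .
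\]
To see this, view $P$ as a polynomial of degree $e$ in its last variable, with
leading coefficient $P'$. Then $|P|\ge|P'|\epsilon^e$ unless that variable is
within $\epsilon$ of one of the $e$ roots, which has probability at most
$2e\epsilon/\sigma$. Now apply induction to $P'$.

Take $\epsilon=\sigma4^{-n}$. Except with exponentially small probability, all of
our at most $4n2^n$ polynomials have absolute value at least $\epsilon^{3n^3}$.
Under \eqref{eq:bounded}, their gradients near $A$ are at most
$2^{\mathrm{poly}(n)}$. Their signs are therefore unchanged when $A$ is rounded to
$\mathrm{poly}(n,\log(1/\sigma))$ bits. So each test takes polynomial time, which
proves the second claim.
\end{proof}

\appendix

\section{A sharper bound for evolutionarily stable strategies}
\label{se:ess}

An ESS must satisfy a definiteness condition that does not involve the abundances.
This makes the static case elementary. The following is the type of argument used
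for completely random games \citep{Kingman88,Haigh89,KS10}, and we include it to
compare with Appendix~\ref{se:hard}.

\begin{proposition}\label{pr:ess}
In a $\sigma$-perturbed game, with probability at least $1-1/n$, every ESS has
support of size $O(\sigma^{-2}+\log n)$, and all ESSs can be listed in time
$n^{O(\sigma^{-2}+\log n)}$. The same holds for noise uniform on
$[-\sigma,\sigma]$.
\end{proposition}
\begin{proof}
Let $b=1+4\sigma\sqrt{\log n}$. In both models the entries have density at most
$1/\sigma$, and they are bounded by $b$ with probability at least $1-4n^{-6}$. Let
$m=\lceil2(100b/\sigma)^2+20\log n\rceil$, which is $O(\sigma^{-2}+\log n)$.

Suppose the support of an ESS contains $m+1$ strategies, labeled $0,\dots,m$. By
\eqref{eq:nd}, the symmetric matrix $Q$ of the form $-z\cdot Az$ in the basis
$\mathbf e_i-\mathbf e_0$ is positive definite. Condition on all entries of $A$
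except the $A_{ij}$ with $1\le i<j\le m$. This fixes the diagonal of $Q$, whose
entries we may assume are at most $4b$. The entries $Q_{ij}$ with $i<j$ are
independent, with density at most $2/\sigma$.

Given a positive definite leading $j\times j$ block $Q_j$, the next column
$u\in\R^j$ must satisfy $u\cdot Q_j^{-1}u\le4b$. Since $\det Q_j\le(4b)^j$, this
ellipsoid has volume at most $(17b/\sqrt j)^j$. For $j\ge m/2$, its probability is
at most $(34b/\sigma\sqrt j)^j\le e^{-j}$. So $Q$ is positive definite with
probability at most $e^{-m^2/5}$. A union bound over at most $n^{m+1}$ sets gives
$n^{-2}$. The tests in the proof of Theorem~\ref{th:main} give the algorithm.
\end{proof}

\section{Hardness with little noise}
\label{se:hard}

Here we show that the polynomial dependence on $1/\sigma$ in the exponent is
needed. Like \citet{EL08} and \citet{Nisan06}, we reduce from a clique problem.
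Exact ties and duplicated strategies do not survive noise, so we use a gap and an
unstable rock-paper-scissors game in their place.

\begin{known}[\citealp{Dinur07}]\label{kn:pcp}
There are a constant $0<\epsilon<1$ and a polynomial-time reduction that maps a
3-CNF formula of size $s$ to one with $k=s\cdot\mathrm{polylog}(s)$ clauses, such
that satisfiable formulas stay satisfiable, and otherwise at most $(1-\epsilon)k$
clauses can be satisfied at once.
\end{known}

\noindent The usual graph on occurrences of literals then has $k$ independent parts
of three vertices each. It has a clique of size $k$ in the first case, and no clique
larger than $(1-\epsilon)k$ in the second.

\begin{known}[\citealp{Bomze97}]\label{kn:bomze}
If a graph has adjacency matrix $B$ and clique number $\omega$, then the maximum of
$x\cdot(B+\frac12I)x$ over probability vectors is $1-1/(2\omega)$.
\end{known}

\begin{theorem}\label{th:hard}
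Fix $0<\gamma<1/2$ and let $\sigma=n^{-\gamma}$. Consider deciding, with
probability at least $3/4$, whether a $\sigma$-perturbed game has an ESS, or
whether it has a stable state. Both problems are NP-hard under randomized
reductions. Moreover, neither can be solved in time $n^{\sigma^{-2+\eta}}$ for any
fixed $\eta>0$, unless 3-SAT has a randomized algorithm running in time $2^{o(s)}$
on formulas of size $s$.
\end{theorem}

\noindent The last assumption is the randomized exponential time hypothesis
\citep{IPZ01}.

\begin{proof}
{\bf The Reduction.} Take the graph above, with vertex set $V$, and put
$c=\epsilon/1000$. Choose the least $n\ge6k$ for which
$\sigma\le c/\sqrt{k\log n}$. Then $n=\mathrm{poly}(k)$ and
$\sigma^{-2}=O(k\log k)$. The strategies are the vertices together with a set $W$
of $n-3k$ others, divided into three nonempty classes that beat one another
cyclically. Let $\theta=1-(1+\epsilon/2)/(2k)$, and define $A^0$ as follows.
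\begin{itemize}
\item On $V\times V$, $A^0=B+\frac12I$.
\item For $v\in V$ and $w\in W$, $A^0_{wv}=\theta$ and $A^0_{vw}=-1$.
\item On $W\times W$, the payoff is $0$ within a class, $1/4$ for a win, and $-1/2$
for a loss.
\end{itemize}
The reduction samples the digits of $A=A^0+\sigma G$ as they are requested, with
negligible error. We show that, with probability $1-o(1)$, the game has an ESS if
the formula is satisfiable and has no stable state otherwise. Since every ESS is
stable, this proves both NP-hardness claims. It also proves the time bound, because
$n^{\sigma^{-2+\eta}}=2^{o(s)}$ for $0<\eta<2$.

A $k\times k$ Gaussian matrix has norm above $2\sqrt k+t$ with probability at most
$e^{-t^2/2}$. By a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:sub}
\text{every $k\times k$ submatrix of $\sigma G$ has norm at most }5c .
\end{equation}
We also assume \eqref{eq:bounded}, so that $|\sigma G_{ij}|\le1/100$. Below we use
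$O(n)$ further centered Gaussian variables. We assume that each is within
$4\sqrt{\log n}$ standard deviations of $0$, which again has probability $1-o(1)$.

\medskip\noindent{\bf The satisfiable case.} Fix a clique $S$ of size $k$. Put
$\Gamma=2\sigma G_{SS}$, so that $\|\Gamma\|\le10c$, and put
$y=(I-\Gamma)^{-1}\one$. Let $\Gamma^{(i)}$ be $\Gamma$ with its $i$th row
$\Gamma_i$ replaced by zeros, and let $y^{(i)}=(I-\Gamma^{(i)})^{-1}\one$. Then
\[
\Gamma_iy=\Gamma_iy^{(i)}+(\Gamma_iy)\,\Gamma_i(I-\Gamma^{(i)})^{-1}\mathbf e_i .
\]
The last factor has absolute value at most $1/2$. The vector $y^{(i)}$ is
independent of $\Gamma_i$ and has norm at most $2\sqrt k$, so
$|\Gamma_iy^{(i)}|\le16c$. Hence $|y_i-1|=|\Gamma_iy|\le32c$.

Let $x=y/\sum_iy_i$, a state with support $S$ and $\|x\|\le2/\sqrt k$. Since
$A_{SS}=\one\one^T-\frac12(I-\Gamma)$, every strategy in $S$ earns the same payoff
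against $x$, namely
\[
1-\frac1{2\sum_iy_i}\ \ge\ 1-\frac{1+40c}{2k}.
\]
The rows outside $S$ are independent of $x$, so their noise against $x$ is at most
$8c/k$. A vertex outside $S$ is not adjacent to the member of $S$ in its own part,
so it earns at most $1-0.9/k+8c/k$. A strategy in $W$ earns at most
$\theta+8c/k$. Both amounts are less than the payoff on $S$. Finally, for $z\ne0$
supported on $S$ with $\sum_iz_i=0$, we have $z\cdot Az\le(-\frac12+5c)\|z\|^2<0$.
By \eqref{eq:nd}, $x$ is an ESS.

\medskip\noindent{\bf The unsatisfiable case.} Let $u$ be any state supported in
$V$, and let $\phi=1-u\cdot A^0u$. Then $\phi\ge\|u\|^2/2$, and Known
Theorem~\ref{kn:bomze} gives $\phi\ge(1+\epsilon)/(2k)$. Split $u$ into its entries
above $1/k$ and the rest. The first part has at most $k$ nonzero entries. The
second is a convex combination of vectors $\one_T/k$ with $|T|\le k$. So
\eqref{eq:sub} gives
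\[
|u\cdot\sigma Gu|\le5c\bigl(\|u\|+k^{-1/2}\bigr)^2\le40c\,\phi,
\qquad\text{and hence}\qquad u\cdot Au\le1-\frac{1+3\epsilon/4}{2k}.
\]
Let $\bar w$ be the uniform state on $W$. Since $|W|\ge n/2$, it earns at least
$\theta-3c/k$ against every vertex. So $\bar w\cdot Au>u\cdot Au$. Against every
strategy in $W$, too, $\bar w$ earns strictly more than $u$ does.

If a symmetric Nash equilibrium $x$ put weight on $V$, then its normalized part $u$
on $V$ would be a best response to $x$. But we have just shown that $\bar w$ does
strictly better against $x$. So every symmetric Nash equilibrium $x$ is supported
in $W$. Let $p_1,p_2,p_3$ be the weights of the classes, and let
$\pi=p_1p_2+p_2p_3+p_3p_1$. Then $x\cdot A^0x=-\pi/4$.

If $\pi<1/10$, some class has weight above $0.8$. The class that beats it then
earns at least $0.1-0.01$, while $x\cdot Ax\le0.01$. This is impossible at an
equilibrium. So $\pi\ge1/10$, and $x\cdot Ax\le-1/40+1/100$. By \eqref{eq:reduce},
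the linearization within the support of $x$ has trace
\[
\sum_ix_iA_{ii}-x\cdot Ax\ \ge\ -\frac1{100}+\frac1{40}-\frac1{100}\ >\ 0 .
\]
So $x$ is not semistable, and the game has no stable state.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Allesina and Tang(2012)]{AT12}
S.~Allesina and S.~Tang. Stability criteria for complex ecosystems.
\emph{Nature}, 483, 2012.

\bibitem[Alth\"ofer(1994)]{Althofer94}
I.~Alth\"ofer. On sparse approximations to randomized strategies and convex
combinations. \emph{Linear Algebra and its Applications}, 199, 1994.

\bibitem[Avramopoulos(2015)]{Avr15}
I.~Avramopoulos. On the computational complexity of evolution. arXiv:1506.00095,
2015.

\bibitem[Beier and V\"ocking(2006)]{BV06}
R.~Beier and B.~V\"ocking. Typical properties of winners and losers in discrete
optimization. \emph{SIAM Journal on Computing}, 35, 2006.

\bibitem[Ben~Arous et~al.(2021)]{BFK21}
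G.~Ben~Arous, Y.~V. Fyodorov, and B.~A. Khoruzhenko. Counting equilibria of large
complex systems by instability index. \emph{PNAS}, 118, 2021.

\bibitem[Bomze(1997)]{Bomze97}
I.~M. Bomze. Evolution towards the maximum clique. \emph{Journal of Global
Optimization}, 10, 1997.

\bibitem[Boodaghians et~al.(2020)]{BBHR20}
S.~Boodaghians, J.~Brakensiek, S.~B. Hopkins, and A.~Rubinstein. Smoothed
complexity of 2-player Nash equilibria. In \emph{FOCS}, 2020. arXiv:2007.10857.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player
Nash equilibria. \emph{Journal of the ACM}, 56, 2009.

\bibitem[Conitzer(2019)]{Conitzer19}
V.~Conitzer. The exact computational complexity of evolutionarily stable
strategies. \emph{Mathematics of Operations Research}, 44, 2019. arXiv:1805.02226.

\bibitem[Daskalakis et~al.(2009)]{DGP09}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing
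a Nash equilibrium. \emph{SIAM Journal on Computing}, 39, 2009.

\bibitem[Dinur(2007)]{Dinur07}
I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54,
2007.

\bibitem[Edelman(1997)]{Edelman97}
A.~Edelman. The probability that a random real Gaussian matrix has $k$ real
eigenvalues, related distributions, and the circular law. \emph{Journal of
Multivariate Analysis}, 60, 1997.

\bibitem[Etessami and Lochbihler(2008)]{EL08}
K.~Etessami and A.~Lochbihler. The computational complexity of evolutionarily
stable strategies. \emph{International Journal of Game Theory}, 37, 2008.

\bibitem[Fisher and Fuller(1958)]{FF58}
M.~E. Fisher and A.~T. Fuller. On the stabilization of matrices and the convergence
of linear iterative processes. \emph{Proceedings of the Cambridge Philosophical
Society}, 54, 1958.

\bibitem[Gantmacher(1959)]{Gantmacher59}
F.~R. Gantmacher. \emph{The Theory of Matrices}, volume~2. Chelsea, 1959.

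\bibitem[Haigh(1989)]{Haigh89}
J.~Haigh. How large is the support of an ESS? \emph{Journal of Applied
Probability}, 26, 1989.

\bibitem[Hart et~al.(2008)]{HRW08}
S.~Hart, Y.~Rinott, and B.~Weiss. Evolutionarily stable strategies of random games,
and the vertices of random polygons. \emph{Annals of Applied Probability}, 18,
2008.

\bibitem[Hofbauer and Sigmund(1998)]{HS98}
J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}.
Cambridge University Press, 1998.

\bibitem[Impagliazzo et~al.(2001)]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential
complexity? \emph{Journal of Computer and System Sciences}, 63, 2001.

\bibitem[Kingman(1988)]{Kingman88}
J.~F.~C. Kingman. Typical polymorphisms maintained by selection at a single locus.
\emph{Journal of Applied Probability}, 25A, 1988.

\bibitem[Kontogiannis and Spirakis(2010)]{KS10}
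S.~Kontogiannis and P.~Spirakis. On the support size of stable strategies in random
games. \emph{Theoretical Computer Science}, 411, 2010.

\bibitem[Lipton et~al.(2003)]{LMM03}
R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple
strategies. In \emph{ACM Conference on Electronic Commerce}, 2003.

\bibitem[May(1972)]{May72}
R.~M. May. Will a large complex system be stable? \emph{Nature}, 238, 1972.

\bibitem[Maynard~Smith and Price(1973)]{MP73}
J.~Maynard~Smith and G.~R. Price. The logic of animal conflict. \emph{Nature}, 246,
1973.

\bibitem[Mehta et~al.(2016)]{MPPY16}
R.~Mehta, I.~Panageas, G.~Piliouras, and S.~Yazdanbod. The computational complexity
of genetic diversity. In \emph{ESA}, 2016. arXiv:1411.6322.

\bibitem[Melissourgos and Spirakis(2017)]{MS17}
T.~Melissourgos and P.~Spirakis. Existence of evolutionarily stable strategies
remains hard to decide for a wide range of payoff values. arXiv:1701.08108, 2017.

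\bibitem[Nisan(2006)]{Nisan06}
N.~Nisan. A note on the computational hardness of evolutionary stable strategies.
\emph{Electronic Colloquium on Computational Complexity}, 2006.

\bibitem[Ros et~al.(2023)]{RRBBT23}
V.~Ros, F.~Roy, G.~Biroli, G.~Bunin, and A.~M. Turner. Generalized Lotka--Volterra
equations with random, nonreciprocal interactions: the typical number of
equilibria. \emph{Physical Review Letters}, 130, 2023.

\bibitem[Spielman and Teng(2004)]{ST04}
D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex
algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51, 2004.

\bibitem[Taylor and Jonker(1978)]{TJ78}
P.~D. Taylor and L.~B. Jonker. Evolutionary stable strategies and game dynamics.
\emph{Mathematical Biosciences}, 40, 1978.

\bibitem[Weibull(1995)]{Weibull95}
J.~W. Weibull. \emph{Evolutionary Game Theory}. MIT Press, 1995.

\end{thebibliography}

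\end{document}
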